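\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}

\newcommand{\ex}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\Aut}{\operatorname{Aut}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title{Labelled graphs of high genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We count labelled graphs with $n$ vertices that embed in the orientable surface of genus $g$, when $g$ is allowed to grow linearly with $n$. If $g/n\to\theta\in[0,\infty)$, their number is $n!\,(2g)!\,e^{\varphi(\theta)n+o(n)}$ for an explicit function $\varphi$. In particular, these graphs have the same growth constant as planar graphs if and only if $g=o(n/\log n)$. This closes, for orientable surfaces, a gap left by McDiarmid and Saller.

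For the uniform random graph we determine, throughout this range, the typical number of edges and the limiting probability of being connected. The proofs compare two composition schemes with the same core, one for maps and one for graphs.
\end{abstract}

\section{Introduction}\label{sec:intro}

Building on work of Bender, Gao and Wormald \cite{BGW02}, Gim\'enez and Noy \cite{GN09} proved that the number of labelled planar graphs with $n$ vertices is asymptotically $c\,n^{-7/2}\gamma^n n!$, where $\gamma\approx27.2269$. McDiarmid \cite{M08} showed that the growth constant is $\gamma$ on every fixed surface. Precise estimates for fixed genus were then found by Bender and Gao \cite{BG11} and by Chapuy, Fusy, Gim\'enez, Mohar and Noy \cite{CFGMN11}.

Here we let the genus grow with the number of vertices. We write $N_{n,g}$ for the number of simple graphs on $[n]=\{1,\dots,n\}$ of orientable genus at most $g$. Random graphs of this kind were studied by Dowden, Kang and Spr\"ussel \cite{DKS18}, and the best estimates known to us are due to McDiarmid and Saller \cite{MS23}. They proved that $(N_{n,g}/n!)^{1/n}\to\gamma$ when $g=o(n/\log^3n)$, and that this can only happen when $g=o(n/\log n)$. For $g=O(n)$ they determined $N_{n,g}$ up to an unknown factor $e^{O(n)}$. In \cite{MS24} they located the transition for connectivity between $g=n/\log n$ and $g=n$. More is known for maps: Budzinski and Louf obtained the exponential term for triangulations \cite{BL21} and for bipartite maps with given face degrees \cite{BL22}.

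\medskip

Our proof shares the use of cores with the method of Drmota, Noy, Requil\'e and Ru\'e \cite{DNRR22} for the largest components of cubic planar maps, which develops that of \cite{BFSS01}. There, an object is written as a core whose edges are replaced by planar pieces, and an additional variable is carried along so that the substitution becomes exact. The criticality of the scheme then allows estimates to pass between the object and its core. We apply edge replacement twice to the same cores, first from maps to cores and then from cores to graphs, as was done for fixed genus in \cite{BG11,CFGMN11}. Our additional variable marks vertices, and it is what makes the two schemes match.

Two ingredients of the fixed genus argument are no longer available. The first is singularity analysis, since the relevant points now stay away from the dominant singularity. We replace it with an estimate for vertex-weighted maps that we derive from the recurrence of Carrell and Chapuy \cite{CC15}. The second is uniqueness of the embedding, which relies on the absence of short non-contractible cycles. We show instead that a constant proportion of the cores can be recovered from their graphs with $o(g)$ additional bits.

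\subsection{Results on enumeration}

For $a,b>0$ with $4ab\le1$, put $r=\sqrt{1-4ab}$ and
\begin{equation}\label{eq:tw}
t=\frac{a(1+a)}{b(1+b)},\qquad w=\frac{b(1-ab)}{1+a}.
\end{equation}
We will see that $(t,w)$ determines $(a,b)$, so we may define
\begin{equation}\label{eq:Phi}
\Phi(t,w)=\frac{(1+2a+2b)\,r}{2b(1+b)}-t\log\frac{1+2a+r}{1+2a-r}-\log\frac{1+2b+r}{1+2b-r}.
\end{equation}
Let $C(x,y)$ and $D(x,y)$ be the exponential generating functions of connected planar graphs and of planar networks, where $x$ marks vertices and $y$ marks edges. Both are determined explicitly in \cite{BGW02,GN09}. Let $\rho(y)$ be the radius of convergence of $C(\cdot,y)$, and let $\rho=\rho(1)=1/\gamma$. We set
\begin{equation}\label{eq:Psi}
\Psi(x,y)=\Phi\bigl(t,D(t,y)\bigr),\qquad\text{where } t=xC_x(x,y),\quad 0<x<\rho(y).
\end{equation}
For $\theta>0$ the equation $-2\theta x\Psi_x(x,1)=\Psi(x,1)$ has a unique solution $x_\theta\in(0,\rho)$. We also put $x_0=\rho$.

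\begin{theorem}\label{thm:main}
If $g=g(n)$ satisfies $g/n\to\theta\in[0,\infty)$, then
\[
N_{n,g}=n!\,(2g)!\,e^{\varphi(\theta)n+o(n)},\qquad\text{where}\quad
\varphi(\theta)=\inf_{0<x<\rho}\bigl(-\log x-2\theta\log\Psi(x,1)\bigr).
\]
We have $\varphi(0)=\log\gamma$, and for $\theta>0$ the infimum is attained at $x_\theta$.
\end{theorem}

Since $N_{n,g}$ increases with $g$, Stirling's formula gives the following consequence.

\begin{corollary}\label{cor:growth}
If $g(\log n)/n\to c\in[0,\infty)$, then $(N_{n,g}/n!)^{1/n}\to\gamma e^{2c}$. Moreover, $(N_{n,g}/n!)^{1/n}\to\gamma$ if and only if $g=o(n/\log n)$.
\end{corollary}

\subsection{Results on random graphs}

Let $\mathsf G_{n,g}$ be chosen uniformly among the graphs counted by $N_{n,g}$.

\begin{theorem}\label{thm:random}
If $g/n\to\theta\in[0,\infty)$, then the following hold as $n\to\infty$.
\begin{itemize}
\item[\rm(a)] The number of edges of $\mathsf G_{n,g}$, divided by $n$, converges in probability to $\kappa_\theta$, where
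\[
\kappa_0=-\frac{\rho'(1)}{\rho(1)}\approx2.21326,\qquad
\kappa_\theta=\frac{\Psi_y(x_\theta,1)}{x_\theta\Psi_x(x_\theta,1)}\quad(\theta>0).
\]
\item[\rm(b)] $nN_{n-1,g}/N_{n,g}\to x_\theta$.
\item[\rm(c)] The number of components of $\mathsf G_{n,g}$, minus one, converges in law to a Poisson variable with mean $C(x_\theta,1)$. In particular,
\[
\PP(\mathsf G_{n,g}\text{ is connected})\to e^{-C(x_\theta,1)}.
\]
\end{itemize}
\end{theorem}

The number $x_\theta$ decreases continuously from $\rho$ to $0$. Hence the probability of being connected keeps its planar limit $0.96325\ldots$ for all $g=o(n)$, and rises to $1$ on the linear scale.

\paragraph{Outline of the paper.}
Section~\ref{sec:prelim} collects the planar generating functions and the decomposition into cores. Maps of large genus are counted in Section~\ref{sec:maps}. In Section~\ref{sec:cores} we pass from cores to 3-connected graphs, and Section~\ref{sec:graphs} contains the proofs of Theorems~\ref{thm:main} and~\ref{thm:random}.

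\section{Preliminaries}\label{sec:prelim}

We use \cite{MT01} as a general reference for graphs on surfaces.

\paragraph{Basic definitions.}
A \emph{map} is a cellular embedding of a connected multigraph in a closed oriented surface, up to orientation-preserving homeomorphism. A \emph{dart} is an oriented edge, and a map is \emph{rooted} if a dart is distinguished. The \emph{radial graph} of a map has a node for each vertex and each face, and an edge for each corner. A \emph{network} is a graph with two unlabelled poles that becomes 2-connected and planar when an edge is added between the poles. A single edge is a network.

Fix $t>0$. A map with $v$ vertices and $m$ edges has weight $t^vz^m$. Let $Q_g^m$ be the sum of $t^v$ over rooted maps of genus $g$ with $m$ edges, so that $Q_0^0=t$ and $Q_g^m=0$ for $m<2g$. We put $R_g^m=(2m+1)Q_g^m$ and
\[
M_g(z)=\sum_mQ_g^mz^m,\qquad R_g(z)=\sum_mR_g^mz^m,\qquad Z_g(z)=\sum_m\frac{Q_g^m}{2m}z^m\quad(g\ge1).
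\]
The series $Z_g$ counts unrooted maps, each divided by its number of automorphisms. The letter $c$ stands for positive constants that depend only on the fixed parameters.

\subsection{Planar maps}\label{ssec:planar}

Write $S=1+2a+2b$. The enumeration of planar maps by vertices and faces \cite{T68,A87} can be stated as
\begin{equation}\label{eq:param}
tz=\frac{a(1+a)}{S^2},\qquad z=\frac{b(1+b)}{S^2},\qquad z^2M_0(z)=\frac{ab}{S^3}.
\end{equation}
The curve on which $t$ is constant can be parametrised so that $da=a(1+a)(1+2b)\,d\zeta$ and $db=b(1+b)(1+2a)\,d\zeta$. Along it we have
\[
d\log z=\frac{r^2}{S}\,d\zeta,\qquad d\log(z^2M_0)=\frac{S+3}{2}\,d\log z.
\]
Thus $z$ increases from $0$ to a value $z_c=z_c(t)$, reached when $4ab=1$. By Pringsheim's theorem $M_0$ converges for $z<z_c$. The second identity gives $z^2R_0(z)=ab/S^2$, and therefore
\begin{equation}\label{eq:Delta}
\Delta(z):=1-4(1+t)z-12z^2R_0(z)=\frac{r^2}{S^2}.
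\end{equation}
The function $\Delta$ decreases from $1$ to $0$ on $[0,z_c]$. We define
\begin{equation}\label{eq:A}
A(z)=\int_z^{z_c}\frac{\sqrt{\Delta(s)}}{2s^2}\,ds.
\end{equation}

Let $\Lambda_a$ and $\Lambda_b$ be the two logarithms in \eqref{eq:Phi}, so that $\Phi=\sqrt\Delta/(2z)-t\Lambda_a-\Lambda_b$. Differentiating along the curve gives
\[
d\Lambda_a=-\frac{1+3b+2ab}{r}\,d\zeta,\qquad d\Lambda_b=-\frac{1+3a+2ab}{r}\,d\zeta,\qquad d\sqrt\Delta=2z\,(t\,d\Lambda_a+d\Lambda_b).
\]
Hence $d\Phi=dA$. Both functions vanish at $r=0$, so
\begin{equation}\label{eq:APhi}
A(z)=\Phi(t,w).
\end{equation}

We next interpret $w$. A \emph{piece} is obtained from a rooted 2-connected planar map with at least two edges in two steps. We delete the root edge, whose ends become unweighted poles. We then insert a rooted planar map, possibly without edges, in the corner following each remaining dart. An inserted map has generating function $P=M_0/t$, so each edge acquires the weight $\bar z=zP^2$. Decomposing a planar map at its root block gives
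\[
P=1+\bar z+t\bar z+t\bar z\cdot(\text{generating function of pieces}).
\]
By \eqref{eq:param} we have $P=S/((1+a)(1+b))$. Substituting, we find that the generating function of pieces is exactly the function $w$ in \eqref{eq:tw}.

In particular $w=w(z)$ is a power series with non-negative coefficients, and it increases from $0$ to a value $w_c(t)$ on $[0,z_c]$. It follows that \eqref{eq:tw} is an analytic change of coordinates from $\{4ab<1\}$ onto
\[
\Omega=\{(t,w):t>0,\ 0<w<w_c(t)\}.
\]
Putting $a=(1-\tau)/(4\tau)$, the boundary $4ab=1$ becomes
\begin{equation}\label{eq:curve}
t=\frac{(1+3\tau)(1-\tau)^3}{16\tau^3},\qquad w=\frac{3\tau^2}{(1-\tau)(1+3\tau)},\qquad0<\tau<1,
\end{equation}
and $w_c$ is decreasing. The function $\Phi$ is analytic and positive on $\Omega$, and it vanishes on \eqref{eq:curve}.

\subsection{Cores}

A map of genus $g\ge1$ is a \emph{core} if its lift to the universal cover is simple and 3-connected. Equivalently, in the lift all degrees are at least three, faces are bounded by cycles, and two faces that meet have a single vertex or a single edge in common. This class is closed under duality. A core may have loops, multiple edges and small cuts, but only around non-contractible curves.

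Let $K_g(t,w)$ be the sum of $t^vw^m/|\Aut K|$ over cores $K$ of genus $g$ with $v$ vertices and $m$ edges. The next decomposition appears in \cite{CFGMN11} in terms of quadrangulations. We include the argument, since no assumption on face-width can be made here.

\begin{lemma}\label{lem:core}
Every map of genus $g\ge1$ arises in a unique way from a core by replacing each edge with a piece. Consequently $Z_g(z)=K_g(t,w(z))$.
\end{lemma}

\begin{proof}
The lift of a map is a locally finite plane graph with finite faces and one end. Each edge of its block tree defines a separation with exactly one infinite side, and we orient the edge towards that side. Every node then has at most one outgoing edge. The deck group has finitely many orbits on these separations, so the finite sides have bounded size. Hence there is a unique sink. It is an infinite block, since otherwise the whole lift would be finite.

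Apply the same argument to Tutte's decomposition of this block along 2-cuts, which is valid for locally finite graphs \cite{DSS95}. There are again finitely many orbits, because the two vertices of a 2-cut lie on a common face. The sink is an infinite 3-connected component $\widetilde K$, and the block is obtained from $\widetilde K$ by replacing edges with finite networks.

A cycle in the lift encloses only finitely many vertices. So each network occupies a disc along its edge, and the remaining blocks form finite plane maps in the corners. The construction commutes with the deck group, which is torsion-free and therefore stabilises no finite set of vertices. Taking the quotient gives a core and its pieces.

Conversely, if the edges of a core are replaced with pieces, then the lift of the core is the infinite 3-connected component of the lift of the result. This proves uniqueness.
\end{proof}

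\subsection{Planar graphs}

We use the following facts from \cite{BGW02,GN09}, valid for $y$ in a neighbourhood of $1$. The function $\rho(y)$ is analytic. The series $t=xC_x(x,y)$ satisfies
\begin{equation}\label{eq:blocks}
t=x\exp B_x(t,y),
\end{equation}
where $B$ counts 2-connected planar graphs, including the single edge. Finally, the composition scheme is critical: as $x$ increases to $\rho(y)$, the point $(t,D(t,y))$ tends to a point of the curve \eqref{eq:curve}.

Both coordinates increase with $x$, and $w_c$ is decreasing, so $(t,D(t,y))\in\Omega$ for $x<\rho(y)$. Thus $\Psi$ is well defined, analytic and positive, and
\begin{equation}\label{eq:critical}
\Psi(x,y)\to0\qquad\text{as }x\uparrow\rho(y).
\end{equation}

\section{Asymptotic enumeration of maps of large genus}\label{sec:maps}

Carrell and Chapuy \cite{CC15} proved that, for $m\ge1$,
\[
(m+1)Q_g^m=2(1+t)(2m-1)Q_g^{m-1}+(2m-3)(m-1)(2m-1)Q_{g-1}^{m-2}
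+3\sum_{\substack{i+j=g\\k+l=m-2}}R_i^kR_j^l.
\]
They mark faces rather than vertices, which is equivalent by duality. Write $1-\Delta(z)=\sum_{k\ge1}d_kz^k$, so that $d_k\ge0$ and $d_1\ge4$. Separating the terms with $i=0$ or $j=0$, we get for $g\ge1$
\begin{equation}\label{eq:rec}
\frac{2m+2}{2m+1}R_g^m=\sum_{k\ge1}d_kR_g^{m-k}+(2m-2)(2m-1)R_{g-1}^{m-2}+6\sum_{i=1}^{g-1}\sum_{k+l=m-2}R_i^kR_{g-i}^l.
\end{equation}

\begin{proposition}\label{prop:maps}
Let $t>0$ and $0<z<z_c(t)$. Then $Z_g(z)$, $M_g(z)$ and $R_g(z)$ are finite, and each of them equals $(2g)!\,A(z)^{-2g}e^{o(g)}$ as $g\to\infty$.
\end{proposition}

Growth of the form $(2g)!A^{-2g}$ is predicted in the matrix model literature \cite{MSW08}, and recurrences have been used for large genus asymptotics in \cite{BL21,EFLW25}. Since $A$ is continuous, a polynomial factor in $m$ can be absorbed by a small change of $z$. We may therefore prove each bound for whichever series is convenient.

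\paragraph{Proof of the upper bound.}
Fix $z_0<z_c$ and $0<\varepsilon<1$, and define
\[
W(z)=(1-\varepsilon)\int_z^{z_0}\frac{\sqrt{\Delta(s)}}{2s^2}\,ds,\qquad
\omega_g=\prod_{h=1}^g4h(h+J),\qquad\eta=\frac{\varepsilon\Delta(z_0)}{24z_0},
\]
where $J$ is a large constant. We have $4z^2(zW')^2=(1-\varepsilon)^2\Delta(z)$, both $W$ and $|zW'|$ are at most $1/(2z)$, and $\omega_i\omega_{g-i}\le\omega_g/\binom gi$. We prove by induction on $m$ that
\begin{equation}\label{eq:ind}
R_g^mz^m\le\eta\,\omega_g\,W(z)^{1-2g}\qquad\text{for all }g\ge1\text{ and }0<z<z_0.
\end{equation}

We may assume $m\ge2g$. Then $z^{-m}W(z)^{1-2g}$ tends to infinity at both ends of $(0,z_0)$, and it suffices to prove \eqref{eq:ind} at a point $z$ where this function is minimal. At that point
\begin{equation}\label{eq:saddle}
mW=(2g-1)\,|zW'|\le g/z.
\end{equation}
Let $H$ be the right-hand side of \eqref{eq:ind}. We multiply \eqref{eq:rec} by $z^m$ and bound its three terms, using the induction hypothesis at this same $z$.

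The first term is at most $(1-\Delta(z))H$. For $g\ge2$, by \eqref{eq:saddle}, the second term is at most
\[
\frac{4z^2m^2W^2}{4g(g+J)}H\le4z^2(zW')^2H=(1-\varepsilon)^2\Delta(z)H.
\]
For $g=1$ it is at most $cz^2$, with $c$ independent of $m$ and $J$, because $z_0<z_c$. Since then $H\ge8\eta Jz$, the same bound $(1-\varepsilon)^2\Delta(z)H$ holds once $J$ is large enough. The third term is at most
\[
6z^2\,mW\,\eta H\sum_{i=1}^{g-1}\binom gi^{-1}\le6z^2\cdot\frac gz\cdot\eta H\cdot\frac4g\le\varepsilon\Delta(z)H.
\]
The three bounds add up to at most $H$, which proves \eqref{eq:ind}.

For $z<z'<z_0$ we obtain $R_g(z)\le(1-z/z')^{-1}\eta\,\omega_gW(z')^{1-2g}$, and $\omega_g=(2g)!\,g^{O(1)}$. Finally, $W(z')$ is arbitrarily close to $A(z)$ for suitable $z'$, $z_0$ and $\varepsilon$. \qed

\paragraph{Proof of the lower bound.}
Put $\widetilde R_g^m=R_g^m\prod_{k=1}^m\frac{2k+2}{2k+1}$, which is at most $(m+1)R_g^m$. Dropping the last term of \eqref{eq:rec} gives
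\[
\widetilde R_g^m\ge\sum_{k\ge1}d_k\widetilde R_g^{m-k}+4(m-2)^2\widetilde R_{g-1}^{m-2}.
\]
Write $4z^2/\Delta(z)=\sum_{k\ge2}f_kz^k$, and note that $f_k\ge4$ for all $k\ge2$. Iterating the inequality in $m$ yields
\begin{equation}\label{eq:walk}
\widetilde R_g^m\ge\sum_lf_{m-l}\,l^2\,\widetilde R_{g-1}^{\,l}.
\end{equation}
Starting from $\widetilde R_0^1\ge t$ and using increments equal to $2$, except for the last one, we get
\begin{equation}\label{eq:crude}
\widetilde R_h^m\ge t\,(2h)!\qquad\text{for }h\ge1,\ m\ge2h+1.
\end{equation}

We now choose the increments at random. Let $F(s)=\log\sum_kf_ke^{ks}$, so that $F'>2$ and $\frac{d}{ds}A(e^s)=-e^{-F(s)/2}$. For $0<\tau\le1$ define $s(\tau)$ and $\nu(\tau)$ by
\[
A(e^{s(\tau)})=\tau A(z),\qquad\nu(\tau)=\frac{2}{A(z)}\,e^{-F(s(\tau))/2}.
\]
Then $s(1)=\log z$, and differentiation gives
\begin{equation}\label{eq:char}
\nu s'=-2,\qquad\nu'=F'(s).
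\end{equation}
As $\tau\to0$ we have $s(\tau)\to\log z_c$. Since $\Delta(z_c)=0$, also $\nu(\tau)\to0$, and hence $\nu(\tau)>2\tau$.

Fix $0<\delta<1$, and let $h_0=\lfloor\delta g\rfloor$ and $m_{h_0}=\lceil\nu(\delta)g\rceil$. For $h_0<h\le g$ put $s_h=s(h/g)$ and $m_h=m_{h-1}+\xi_h$, where the $\xi_h$ are independent and
\[
\PP(\xi_h=k)=f_k\,e^{ks_h-F(s_h)}.
\]
For large $g$, \eqref{eq:walk} and \eqref{eq:crude} give
\[
\sum_m\widetilde R_g^mz^m\ge t\,(2h_0)!\;\ex\Bigl[z^{m_g}\prod_{h_0<h\le g}m_{h-1}^2\,e^{F(s_h)-\xi_hs_h}\Bigr].
\]
The $\xi_h$ have mean $F'(s_h)$ and uniformly bounded variance. Thus $\ex\,m_h=g\nu(h/g)+O(1)$. As $m_h\ge\nu(\delta)g$, Chebyshev's inequality gives $\ex\log m_h=\log(g\nu(h/g))+o(1)$, uniformly in $h$.

We apply Jensen's inequality and use $\nu^2e^{F}=4/A(z)^2$. The logarithm of the expectation is then at least
\[
2(g-h_0)\log\frac{2g}{A(z)}+g\Bigl(s(1)\nu(1)-\int_\delta^1s\nu'\,d\tau\Bigr)+o(g).
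\]
By \eqref{eq:char}, the bracket equals $s(\delta)\nu(\delta)-2(1-\delta)$. Therefore
\[
\log\sum_m\widetilde R_g^mz^m\ge2g\log\frac{2g}{eA(z)}+g\bigl(2\delta\log(\delta A(z))+s(\delta)\nu(\delta)\bigr)+o(g).
\]
The last bracket tends to $0$ with $\delta$, which completes the proof. \qed

\section{From cores to 3-connected graphs}\label{sec:cores}

Fix $(t,w)\in\Omega$ and the corresponding $z<z_c(t)$. Let $\mathsf M$ be a random map of genus $g$, chosen with probability proportional to $t^vz^m/|\Aut\mathsf M|$, and let $\mathsf K$ be its core. By Lemma~\ref{lem:core}, $\mathsf K$ has probability proportional to $t^vw^m/|\Aut\mathsf K|$. Given $\mathsf K$, the pieces are independent, and each is a bare edge with probability $z/w$.

For $z<z'<z_c$, Proposition~\ref{prop:maps} gives $Z_g(z')\le c^gZ_g(z)$, and likewise for $M_g$. By Jensen's inequality the expected number of edges is $O(g)$, for rooted and for unrooted maps. In other words,
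\begin{equation}\label{eq:mean}
M_g(z)=O(g)Z_g(z),\qquad R_g(z)=O(g)M_g(z).
\end{equation}

\subsection{Short cycles and large degrees}

The idea of controlling short cycles through a recurrence comes from \cite{BL21}.

\begin{lemma}\label{lem:cycles}
The expected number of non-contractible cycles of length $k$ in $\mathsf K$ is at most $c^kg^{1/2}$. The expected number of non-contractible cycles of length $2$ or $4$ in its radial graph is $O(g^{1/2})$.
\end{lemma}

\begin{proof}
We first count cycles in $\mathsf M$. Root the map on the cycle, cut along the cycle and cap the two holes. This adds $k$ vertices and $k$ edges. The result is either a rooted map of genus $g-1$ with a second marked dart, or a pair of rooted maps of positive genera with sum $g$. The operation is injective, so the expected number of cycles is at most
\begin{equation}\label{eq:cut}
\frac{(tz)^{-k}}{Z_g}\Bigl(\sum_m2mQ_{g-1}^mz^m+\sum_{i=1}^{g-1}M_iM_{g-i}\Bigr).
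\end{equation}

The recurrence gives $Q_g^{m+2}\ge(m+1)^2Q_{g-1}^m$. Hence the first sum is $O(Z_g)$, and also $M_h\ge z^2(2h-1)^2M_{h-1}$ for all $h\ge1$. Since $M_i\le c^i(2i)!$ by Proposition~\ref{prop:maps}, it follows that
\[
\sum_{1\le i<\sqrt g}M_iM_{g-i}\le M_g\sum_{i\ge1}(c/g)^i=O(M_g/g).
\]
Next, \eqref{eq:rec} gives $3z^2\sum_{i=1}^{g-1}R_iR_{g-i}\le R_g$, and $R_i\ge4iM_i$. By \eqref{eq:mean} we get $\sum_ii(g-i)M_iM_{g-i}=O(g)M_g$. So the terms with $\sqrt g\le i\le g-\sqrt g$ contribute $O(g^{-1/2})M_g$. Using \eqref{eq:mean} once more, \eqref{eq:cut} is at most $c^kg^{1/2}$.

A cycle of length $k$ in $\mathsf K$ is also a cycle of $\mathsf M$ with probability at least $(z/w)^k$, which proves the first claim. Given a radial cycle of $\mathsf K$ of length $2$ or $4$, draw one or two new edges of $\mathsf M$ along it. This produces, injectively, a map of genus $g$ with a marked non-contractible cycle of length at most two. The weight is multiplied by $z$ or $z^2$, and the second claim follows.
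\end{proof}

\begin{lemma}\label{lem:degrees}
There is $q<1$ such that, for all $L\ge3$, the expected sum of the degrees of the vertices and faces of $\mathsf K$ of degree greater than $L$ is $O(gq^L)$.
\end{lemma}

\begin{proof}
Let $\pi_j$ be the weight of rooted cores whose root face has degree $j\ge3$. If the root face has degree greater than $j$, draw the chord from the origin of the root that leaves the root in a face of degree $j$. The result is a core, since in the lift we add chords inside faces of a 3-connected plane graph. The operation is injective, so $\pi_j\ge w\sum_{i>j}\pi_i$. Hence
\[
\sum_{i>L}\pi_i\le(1+w)^{2-L}\sum_{i\ge3}\pi_i.
\]
Dividing by $K_g(t,w)$ proves the claim for faces, because $\mathsf K$ has $O(g)$ edges on average. The claim for vertices follows by duality, which changes $(t,w)$ into $(1/t,tw)$.
\end{proof}

From now on let $L=\lfloor\sqrt{\log g}\rfloor$ and $\lambda=g/\log^2g$. A vertex or face of a core is \emph{bad} if its degree exceeds $L$, or if it lies on a non-contractible radial cycle of length at most $4$. A face is \emph{good} if neither it nor any of its vertices is bad. The total degree of the faces that are not good is at most $L$ times the total degree of the bad vertices and faces.

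We call a core \emph{tame} if it satisfies the following conditions, where $c_0$ is a large constant:
\begin{itemize}
\item it has at most $c_0g$ edges;
\item the faces that are not good have total degree at most $\lambda$;
\item the non-contractible cycles of length at most $L$ have total length at most $\lambda$.
\end{itemize}
By the two lemmas and Markov's inequality, for large $g$ we have
\begin{equation}\label{eq:tame}
\PP(\mathsf K\text{ is tame})\ge1/2.
\end{equation}

\subsection{Recovering a core from its graph}

A cycle is \emph{peripheral} if no other edge has both ends on it and deleting its vertices leaves a connected graph. Tutte's description of the faces of a 3-connected planar graph as its peripheral cycles (see \cite{MT01}) has the following local version.

\begin{lemma}\label{lem:good}
Let $K$ be a core.
\begin{itemize}
\item[\rm(a)] Every good face is bounded by a peripheral cycle.
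\item[\rm(b)] Every peripheral cycle bounds a face or is non-contractible.
\item[\rm(c)] Let $U$ be a set of at least three vertices that contains all vertices of the faces that are not good. If $|Y|\le2$, then every component of $K-Y$ meets $U$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $f$ be a good face. Short radial cycles through $f$ or through its vertices are contractible, so they lift to the universal cover. This has two consequences:
\begin{itemize}
\item[(i)] no face visits a vertex of $f$ more than once;
\item[(ii)] a face $f'\ne f$ containing two vertices $u,v$ of $f$ shares an edge $uv$ with $f$.
\end{itemize}
In particular, $f$ is bounded by a cycle $\Gamma$. No other face contains three vertices of $\Gamma$, as otherwise $K$ would be a triangle on the sphere.

(a) A loop at a vertex of $\Gamma$, or a further edge between two of its vertices, would by (i) and (ii) lie on a face of degree at most two. This is impossible in a core.

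Every vertex has degree at least three. List the darts leaving $\Gamma$ in their cyclic order around $f$. Two consecutive darts lie on a face that meets $\Gamma$ in just one vertex or one edge. The rest of the boundary of that face joins their heads outside $\Gamma$. Every component of $K-V(\Gamma)$ contains such a head, so there is only one component.

(b) If a peripheral cycle separates the surface, then one of its sides contains no vertex and no edge, and so is a face.

(c) Suppose that a component $X$ of $K-Y$ avoids $U$. We may assume that every vertex of $Y$ has a neighbour in $X$. All faces meeting $X$ are good.

Suppose that $u\in Y$ has a neighbour outside $X\cup Y$. In the rotation at $u$, take a maximal interval of darts with heads in $X$. The two corners at the ends of this interval belong to good faces $f_1$ and $f_2$, which are distinct by (i). The path $f_i-u$ leaves $X$, so it contains the other vertex $v$ of $Y$. By (ii), $f_1$ and $f_2$ share an edge $uv$. This edge is then adjacent to both ends of the interval, so all neighbours of $u$ lie in $X\cup\{v\}$, a contradiction.

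Since $K$ is connected, $X\cup Y$ contains every vertex. This contradicts $|U|\ge3$.
\end{proof}

Let $T_g(t,w)$ be the sum of $t^vw^m/v!$ over labelled simple 3-connected non-planar graphs of genus at most $g$, with $v$ vertices and $m$ edges.

\begin{proposition}\label{prop:three}
For $(t,w)\in\Omega$ we have $T_g(t,w)\ge(2g)!\,\Phi(t,w)^{-2g}e^{-o(g)}$.
\end{proposition}

\begin{proof}
Let $K$ be a tame rooted core of large genus $g$, with its vertices labelled by $[v]$. Choose $U$ as in Lemma~\ref{lem:good}(c), with $|U|\le\lambda$. Delete the loops of $K$ and keep one edge from each parallel class. Then add three vertices $v+1,v+2,v+3$, each joined to all of $U$. Call the resulting graph $K^*$.

By Lemma~\ref{lem:good}(a), a deleted edge lies on no good face, so at most $\lambda$ edges are deleted. By Lemma~\ref{lem:good}(c), $K^*$ is 3-connected. It contains $K_{3,3}$, and its genus is at most $g+3\lambda$, since adding an edge raises the genus by at most one.

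We claim that each graph $K^*$ arises from at most $g^{O(\lambda)}=e^{o(g)}$ labelled rooted tame cores. The multigraph of $K$ is recovered from the list of deleted edges. Next, list the boundary walks of the faces that are not good, and list the non-contractible cycles of length at most $L$. Each list has total length at most $\lambda$, and there are $O(g)$ darts, so there are $g^{O(\lambda)}$ possibilities. By Lemma~\ref{lem:good}(a) and (b), the good faces are exactly the peripheral cycles of length at most $L$ that appear in neither list. So all facial walks are known. They determine the map up to reflection, and there are $O(g)$ choices for the root. This proves the claim.

A rooted core with $v$ vertices has $v!$ distinct labellings. Passing from $K$ to $K^*$ changes $t^vw^m/v!$ by a factor $e^{o(g)}$. Therefore \eqref{eq:tame} gives
\[
T_{\lfloor g+3\lambda\rfloor}(t,w)\ge e^{-o(g)}K_g(t,w).
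\]
By Lemma~\ref{lem:core}, Proposition~\ref{prop:maps} and \eqref{eq:APhi}, we have $K_g(t,w)=(2g)!\,\Phi(t,w)^{-2g}e^{o(g)}$. A shift of $O(\lambda)$ in the genus changes this expression by a factor $e^{o(g)}$, and the result follows.
\end{proof}

\section{Graphs of high genus}\label{sec:graphs}

\subsection{The composition scheme}

Let $G_g(x,y,u)$ be the exponential generating function of graphs of genus at most $g$. Here $x$ marks vertices, $y$ marks edges and $u$ marks leaves, that is, vertices of degree one. We put $\hat x=xe^{(u-1)xy}$.

\begin{proposition}\label{prop:graphs}
\leavevmode
\begin{itemize}
\item[\rm(a)] Let $(y,u)$ be close to $(1,1)$, and let $0<x<1$ satisfy $\hat x<\rho(y)$. For every $\beta$ with $0<\beta<\Psi(\hat x,y)$ there is a constant $c$ such that $G_g(x,y,u)\le c\,(2g)!\,\beta^{-2g}$ for all $g\ge0$.
\item[\rm(b)] For $0<x<\rho$ we have $G_g(x,1,1)=(2g)!\,\Psi(x,1)^{-2g}e^{o(g)}$.
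\end{itemize}
\end{proposition}

\begin{proof}
(a) Let $t$ be the generating function of vertex-rooted connected planar graphs, with $u$ marking the leaves other than the root. Marking these leaves in \eqref{eq:blocks} gives
\[
t=x\exp\bigl(B_x(t,y)+(u-1)xy\bigr),\qquad\text{that is,}\qquad t=\hat x\,C_x(\hat x,y).
\]
As $\hat x$ increases with $x$, Pringsheim's theorem shows that the series converges at the given point. Put $w=D(t,y)$, so that $\Phi(t,w)=\Psi(\hat x,y)$.

Take a connected graph of genus exactly $h\ge1$, choose an embedding of genus $h$, and apply Lemma~\ref{lem:core}. The graph is obtained from a core by replacing each edge with a network and then attaching a rooted connected planar graph at every vertex. The networks are simple, because the lift of a simple graph is simple. All leaves are non-root vertices of the attached graphs.

Consequently, the generating function $C_h$ of connected graphs of genus $h$ is at most the sum of $t^vw^m$ over rooted cores of genus $h$. This sum is at most $M_h(z)$, where $w(z)=w$. By Proposition~\ref{prop:maps} and \eqref{eq:APhi}, we get $C_h\le c\,(2h)!\,\beta^{-2h}$.

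The genus is additive over components \cite{BHKY62}, and the planar components contribute a finite factor. For the others we use
\[
\sum_{\substack{h_1+\dots+h_k=h\\h_j\ge1}}\ \prod_{j=1}^k(2h_j)!\le\binom{h-1}{k-1}2^{k-1}(2h-2k+2)!\le2^k(2h)!.
\]
Multiplying by $c^k\beta^{-2h}/k!$ and summing over $k$ and $h\le g$ proves (a).

(b) The upper bound follows from (a). For the lower bound, start from a graph counted by $T_g$. Replace its edges with networks, and attach rooted connected planar graphs at all vertices. This does not increase the genus. The initial graph is recovered as the only non-planar 3-connected component of the only non-planar block, so distinct choices give distinct graphs. Hence $G_g(x,1,1)\ge T_g(t,D(t,1))$ with $t=xC_x(x,1)$, and Proposition~\ref{prop:three} applies.
\end{proof}

Define $\psi(s)=-2\log\Psi(e^s,1)$ for $s<\log\rho$. By part (b), $\psi$ is the limit of the convex increasing functions
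\[
\frac1g\log\frac{G_g(e^s,1,1)}{(2g)!}.
\]
It is analytic, and by \eqref{eq:critical} it tends to infinity as $s\uparrow\log\rho$. So $\psi$ is strictly convex and $\psi'\to\infty$ at $\log\rho$.

As $x\to0$ we have $t\to0$ and $D(t,1)\to1$. Hence $a\sim2t$, $b\to1$ and $\Psi(x,1)\to\frac34-\log2>0$. Thus $\psi$ is bounded near $-\infty$, and $\psi'\to0$ there.

It follows that $\psi'$ is an increasing bijection onto $(0,\infty)$. This justifies the definition of $x_\theta$, which reads $\psi'(\log x_\theta)=1/\theta$, and shows that the infimum defining $\varphi(\theta)$ is attained at $x_\theta$ when $\theta>0$.

\subsection{Proofs of the main results}

\paragraph{Proof of Theorem \ref{thm:main}.}
For every $x<\rho$ we have $N_{n,g}\le n!\,x^{-n}G_g(x,1,1)$. The upper bound follows from Proposition~\ref{prop:graphs}(a), for all $\theta\ge0$.

For the lower bound, suppose first that $\theta>0$. Fix a small $\varepsilon>0$ and choose $x$ with $\psi'(\log x)=1/\theta-\varepsilon$. Give each integer $k$ a probability proportional to $N_{k,g}x^k/k!$. By Proposition~\ref{prop:graphs}(b) and Chernoff's bound, $k/g$ converges in probability to $1/\theta-\varepsilon$. So for large $n$ there is $k\in[n-2\varepsilon g,n]$ such that
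\[
\frac{N_{k,g}}{k!}\ge\frac{x^{-k}\,G_g(x,1,1)}{2n}.
\]
Attaching a leaf shows that $N_{j+1,g}\ge jN_{j,g}$. Hence $N_{n,g}/n!\ge2^{-2\varepsilon g}N_{k,g}/k!$. As $\varepsilon\to0$ we have $x\to x_\theta$, and the lower bound follows.

Now let $\theta=0$. The case $\theta=1$ shows that $N_{g,g}\ge g!\,(2g)!\,e^{-O(g)}$. Take the disjoint union of a graph of genus at most $g$ on $g$ of the vertices and a connected planar graph on the other $n-g$. For large $n$ the latter is the largest component, so distinct choices give distinct graphs. By \cite{GN09} we obtain
\[
N_{n,g}\ge\binom ngN_{g,g}\,(n-g)!\,\gamma^{n-g}e^{-o(n)}=n!\,(2g)!\,\gamma^ne^{-o(n)}.\tag*{\qed}
\]

\paragraph{Proof of Theorem \ref{thm:random}.}
Let $E$ and $\ell$ be the numbers of edges and leaves of $\mathsf G_{n,g}$. For $(y,u)$ close to $(1,1)$, Theorem~\ref{thm:main} and Proposition~\ref{prop:graphs}(a) give
\begin{equation}\label{eq:laplace}
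\limsup_{n\to\infty}\frac1n\log\ex\bigl[y^Eu^\ell\bigr]\le I(y,u),
\end{equation}
with $I$ defined as follows. If $\theta>0$, we take $x=x_\theta$ and
\[
I(y,u)=-2\theta\log\frac{\Psi(\hat x,y)}{\Psi(x,1)}.
\]
If $\theta=0$, we let $x$ increase to the solution $x(y,u)$ near $\rho$ of $\hat x=\rho(y)$, and get $I(y,u)=\log(\rho/x(y,u))$.

In both cases $I$ is analytic at $(1,1)$, with
\[
I(1,1)=0,\qquad I_y(1,1)=\kappa_\theta,\qquad I_u(1,1)=x_\theta.
\]
Chernoff's bound applied to \eqref{eq:laplace} shows that $E/n\to\kappa_\theta$ and $\ell/n\to x_\theta$ in probability. This proves (a).

Counting graphs with a marked leaf in two ways gives $N_{n,g}\,\ex\,\ell=n(n-1)N_{n-1,g}$. Since $\ell\le n$, we have $\ex\,\ell/n\to x_\theta$, and (b) follows.

For (c) we follow the approach of \cite{MSW05,M08}. Let $H_1,\dots,H_k$ be connected planar graphs with $j$ vertices in total. The expected number of $k$-tuples of distinct components isomorphic to $H_1,\dots,H_k$ is
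\[
\frac{n!}{(n-j)!}\,\frac{N_{n-j,g}}{N_{n,g}}\prod_{i=1}^k\frac1{|\Aut H_i|}\longrightarrow\prod_{i=1}^k\frac{x_\theta^{|V(H_i)|}}{|\Aut H_i|},
\]
by (b). So the numbers of components of the various planar types converge to independent Poisson variables, whose means add up to $C(x_\theta,1)$.

A graph of genus at most $g$ has at most $3n+6g=O(n)$ edges, and adding an edge raises the genus by at most one. Double counting gives $N_{n,g-1}/N_{n,g}=O(1/n)$. Hence the expected number of components isomorphic to a fixed non-planar graph tends to $0$.

Finally, let $F$ be the number of vertices outside a largest component. There are at least $nF/2$ ways to add an edge between two components, none of which changes the genus, and a graph has fewer than $n$ bridges. Thus $\ex\,F<2$. So $F$ is tight, and the convergence for each fixed type implies (c). \qed

\section{Concluding remarks}\label{sec:conclusions}

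Theorem~\ref{thm:main} leaves a factor $e^{o(n)}$ undetermined. Finding it would require a sharper form of Proposition~\ref{prop:maps}, as well as an exact treatment of the short non-contractible cycles, for which we only use upper bounds.

Our proofs are restricted to orientable surfaces, because both halves of Proposition~\ref{prop:maps} use the positivity of the recurrence \eqref{eq:rec}. The corresponding questions of \cite{MS23} for non-orientable surfaces are not settled here.

The scheme also suggests that, for $\theta>0$, the graph $\mathsf G_{n,g}$ has a giant 3-connected component whose size has Gaussian fluctuations. This would contrast with the map-Airy laws of \cite{BFSS01,DNRR22}, and it would be interesting to describe the transition between the two behaviours as the genus grows. We have not proved either statement.

\end{document}
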